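\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Good}{Good}
\newcommand{\U}{\mathbb U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tcol}{T^{\mathrm{col}}}
\newcommand{\Tgc}{T^{\mathrm{gc}}}

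\title[Definable amenability and two-sided invariance]
{A Definably Amenable Group with No Two-Sided Invariant Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a definably amenable group need not carry a two-sided invariant
Keisler measure, and that definable amenability is not preserved by direct
products or extensions. The counterexamples have simple theories and a
left-invariant global type. For every $n$ we also obtain a group $G$ such that
$G^n$ has a two-sided invariant type and $G^{n+1}$ is not definably amenable.
\end{abstract}

\maketitle

\section{Introduction}

A definable group $G$ is \emph{definably amenable} if it has a left-invariant
Keisler measure, that is, a left-invariant finitely additive probability
measure on its definable subsets \cite[Section~5]{HPP}. For discrete groups, an
invariant mean can always be chosen invariant on both sides, and amenability is
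preserved by direct products and extensions \cite{Day}. We consider the problem
of whether the same is true of definable groups. We write $\U$ for a monster
model of the theory under discussion, and call a type or measure over $\U$
\emph{global}.

The classical proofs integrate one mean against another. For Keisler measures
the integrand need not be measurable, and the known positive results use
hypotheses on the theory. A stable group has a unique left-invariant measure,
which is also right-invariant, and in pseudofinite structures one can use
counting measures; see \cite[Section~1]{CHK}. In an NIP theory, Hrushovski and
Pillay showed that the invariant measure can be chosen definable
\cite[Section~5]{HP}. This gives closure under products
(Remark~\ref{rem:definable}), and two-sided invariant measures in this setting
appear in \cite[Section~6]{CS}. In a small theory all definable groups are
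definably amenable \cite[Corollary~4.14]{CHK}, so there is again no difficulty.
Definable amenability has strong consequences in arbitrary theories as well
\cite{MW,HKP}, but to our knowledge these basic permanence questions have
remained undecided there, although we do not know of a place where they are
formally posed. We answer them in the negative.

Pushing a measure forward along $(x,y)\mapsto xy^{-1}$ gives, in any theory,
\begin{equation}\label{eq:chain}
\begin{split}
G^{2n}\text{ is definably amenable}
&\ \Longrightarrow\ G^n\text{ has a two-sided invariant measure}\\
&\ \Longrightarrow\ G^n\text{ is definably amenable}.
\end{split}
\end{equation}
Our main result shows that neither exponent can be improved.

\begin{theorem}\label{thm:main}
For every $n\ge1$ there are complete simple theories $T_n$ and $T_n'$,
expanding the theory of nonabelian free groups, in which the universe $G$ has
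the following properties.
\begin{enumerate}[label=(\alph*)]
\item In $T_n$, the group $G^{2n-1}$ has a left-invariant global type, but
$G^n$ has no two-sided invariant Keisler measure over any model.
\item In $T_n'$, the group $G^n$ has a two-sided invariant global type, but
$G^{n+1}$ is not definably amenable.
\end{enumerate}
\end{theorem}

The case $n=1$ of (a) also occurs in finite rank.

\begin{theorem}\label{thm:sl2}
There is a complete supersimple expansion of $\mathrm{ACF}_0$, of SU-rank $1$,
in which $G=\SL_2$ has a left-invariant global type but no two-sided invariant
Keisler measure over any model.
\end{theorem}

\begin{corollary}\label{cor:main}
In $T_1$, and in the theory of Theorem~\ref{thm:sl2}, the group $G$ is
definably amenable and $G\times G$ is not. Moreover, no left-invariant global
Keisler measure on $G$ is $\Aut(\U/M)$-invariant for a small model $M$.
\end{corollary}

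Invariant measures are excluded by the four-coloring rule of Chernikov,
Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey \cite{CHK}, who
imposed it on the left translations by a free subgroup of $\SL_2$. Chernikov
\cite{Che} proved that the rule can be imposed generically on any stable nfcp
group with a nonabelian free subgroup, with a simple theory as the result. He
also produced a type with bounded orbit by coloring the orbit space of a group
of Nielsen automorphisms of an ultrapower of a free group. We use both of these
techniques.

The new point is the choice of the action. For the case $n=1$ of (a), take two
embeddings $\phi_1,\phi_2$ of a free group $\Gamma$ into $G$ such that
$\phi_1(\gamma)$ and $\phi_2(\gamma)$ are never conjugate for $\gamma\ne1$, and
impose the rule on the action
\[
\gamma\cdot x=\phi_1(\gamma)\,x\,\phi_2(\gamma)^{-1}.
\]
This excludes two-sided invariant measures. Now let $y$ be a word in a new free
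generator $c$. If the substitution $c\mapsto hc$ turns $y$ into $uyv^{-1}$,
then $u=1$, or $v=1$, or $u$ and $v$ are conjugate. So no such substitution
moves $y$ to another point of its $\Gamma$-orbit. The coloring can therefore be
made invariant under all these substitutions, and then the type of $c$ is
left-invariant. With several new generators, the same comparison is recorded by
a graph on conjugacy classes, and counting its edges gives the exponents in
Theorem~\ref{thm:main}.

Section~\ref{sec:colorings} contains the combinatorics of the coloring rule.
Section~\ref{sec:generic} constructs the generic coloring of a definable free
action and gives a criterion for invariance of types. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:free}, and Theorem~\ref{thm:sl2} and
Corollary~\ref{cor:main} in Section~\ref{sec:sl2}.

\subsection*{AI disclosure}
The arguments and the text of this paper were produced by an AI system.

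\section{Good colorings and Hall's theorem}\label{sec:colorings}

Write $[k]=\{1,\dots,k\}$. Let $\Gamma$ be the free group on twelve generators
$a_{ij}$, where $i\in[4]$ and $j\in[3]$, and let $X$ be a $\Gamma$-set.

\begin{definition}[cf.\ {\cite[Definition~3.1]{CHK}}]
A \emph{constraint} is a pair $(x,i)\in X\times[4]$. Its \emph{sites} are the
points $a_{i1}x$, $a_{i2}x$, $a_{i3}x$. A coloring $X\to[4]$ \emph{satisfies}
$(x,i)$ if one of these sites has color $i$. It is \emph{good} if it satisfies
every constraint.
\end{definition}

For a set $\mathcal C$ of constraints, let $S(\mathcal C)$ be the set of their
sites. We count the trivial group as cyclic.

\begin{lemma}\label{lem:expansion}
If all point stabilizers in $X$ are cyclic, then
$|S(\mathcal C)|\ge2|\mathcal C|$ for every finite set $\mathcal C$ of
constraints.
\end{lemma}

\begin{proof}
Form the bipartite multigraph which has, for each $x,i,j$, an edge labeled
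$a_{ij}$ from $(x,i)$ to $a_{ij}x$. The edges at any one vertex have distinct
labels. Hence a non-backtracking closed walk based at $y\in X$ spells a reduced
word that fixes $y$, and the fundamental group at $y$ embeds in the stabilizer
of $y$. Thus every component has cyclic fundamental group, and no finite
subgraph has more edges than vertices. The subgraph on
$\mathcal C\cup S(\mathcal C)$ has $3|\mathcal C|$ edges, so
$3|\mathcal C|\le|\mathcal C|+|S(\mathcal C)|$.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that all point stabilizers in $X$ are cyclic. Given $\Gamma$-invariant
subsets of $X$ with good colorings that agree on overlaps, there is a good
coloring of $X$ extending all of them.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expansion} and Hall's marriage theorem, finitely many
constraints can always be assigned distinct sites, and so can be satisfied
together. By compactness of $[4]^X$, there is a good coloring of $X$. Use it on
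the orbits that have not been colored already. The result is good because the
sites of a constraint lie in a single orbit.
\end{proof}

For free actions the next lemma is \cite[Lemma~3.5]{CHK}, with a different
radius. Our proof uses the standard deficiency argument for minimal
unsatisfiable systems; see \cite{AL}.

\begin{lemma}\label{lem:test}
Suppose that all point stabilizers in $X$ are cyclic, and let $A\subseteq X$
have at most $n$ elements. A map $\chi:A\to[4]$ extends to a good coloring of
$X$ if and only if it has an extension satisfying all constraints $(wx,i)$ with
$x\in A$ and $w\in\Gamma$ of length at most $2n$.
\end{lemma}

\begin{proof}
Suppose that $\chi$ has no good extension. By compactness there is a minimal
finite set $\mathcal C$ of constraints which no extension of $\chi$ satisfies.
Choose $\mathcal D\subseteq\mathcal C$ maximizing
$|\mathcal D|-|S(\mathcal D)\setminus A|$. By maximality,
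\[
|S(\mathcal E)\setminus(A\cup S(\mathcal D))|\ge|\mathcal E|
\qquad\text{for all }\mathcal E\subseteq\mathcal C\setminus\mathcal D.
\]
So the constraints in $\mathcal C\setminus\mathcal D$ can be assigned distinct
sites outside $A\cup S(\mathcal D)$. An extension of $\chi$ satisfying
$\mathcal D$ could be altered at these sites to satisfy $\mathcal C$. Hence
$\mathcal D=\mathcal C$, by minimality of $\mathcal C$. Comparing $\mathcal D$
with the empty set gives
\[
|\mathcal C|\ge|S(\mathcal C)\setminus A|\ge2|\mathcal C|-n,
\]
so $|\mathcal C|\le n$.

By minimality, $\mathcal C$ is not a union of two nonempty sets with no site in
common. Also $S(\mathcal C)$ meets $A$, since otherwise we could take a good
coloring of $X$ and alter it on $A$. Therefore every member of $\mathcal C$ is
linked to $A$ by a chain of at most $n$ constraints in which consecutive ones
share a site. It thus has the form $(wx,i)$ with $x\in A$ and $w$ of length at
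most $2n$. This proves the nontrivial implication.
\end{proof}

\section{Generic colorings of a definable free action}\label{sec:generic}

In this section $T_0$ is a complete stable $L_0$-theory with quantifier
elimination and nfcp. The last condition means that for each formula
$\theta(x;y)$ there is $k$ such that every $k$-consistent set of instances of
$\theta$ is consistent. Let $X$ be a nonempty $\emptyset$-definable set on
which $\Gamma$ acts freely by $\emptyset$-definable bijections. We write
$\acl_0$ and $\perp$ for algebraic closure and nonforking independence in
$T_0$, and call a set $A$ \emph{closed} if $A=\acl_0(A)$. If $A$ is closed,
then the set $X(A)$ of points of $X$ with coordinates in $A$ is
$\Gamma$-invariant.

\begin{definition}
Let $\Tcol$ be the theory, in the language $L_0\cup\{C_1,\dots,C_4\}$, of the
models of $T_0$ in which $C_1,\dots,C_4$ are the color classes of a good
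coloring of $X$.
\end{definition}

The following observation is from \cite{CHK}.

\begin{lemma}\label{lem:measure}
Over a model of $\Tcol$, no Keisler measure on $X$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
For each $i$ we have $X=\bigcup_{j\in[3]}a_{ij}^{-1}C_i$. An invariant measure
would thus give mass at least $1/3$ to each of four disjoint sets.
\end{proof}

\begin{theorem}\label{thm:generic}
The theory $\Tcol$ has a model companion $\Tgc$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item a color-preserving $L_0$-elementary bijection between closed subsets of
models of $\Tgc$ is elementary;
\item every completion of $\Tgc$ is simple, and its nonforking independence
is $\perp$.
\end{enumerate}
\end{theorem}

When $X$ is a group and $\Gamma$ acts by left translations, this is contained
in \cite[Theorem~3.3]{Che}. We need other actions, so we give the proof. It
follows the one in \cite{Che}, and the general pattern is that of generic
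predicates \cite{CP}.

\subsection{The model companion}

Let $\bar z=(z_1,\dots,z_n)$ range over $X^n$, and let $\eta:[n]\to[4]$. By
Lemma~\ref{lem:test}, whether some good coloring gives each $z_r$ the color
$\eta(r)$ depends only on which equations $wz_r=w'z_s$ hold, for words $w,w'$
of length at most $2n+1$. So this property is expressed, in all models of
$T_0$, by an $L_0$-formula $\Good_\eta(\bar z)$.

For an $L_0$-formula $\psi(\bar z,y)$ and a tuple $m$ in $M\models T_0$,
consider the set of formulas
\begin{equation}\label{eq:new}
\Bigl\{\psi(\bar z,m)\wedge\Good_\eta(\bar z)\wedge\bigwedge_{r}z_r\ne v
\ :\ v\in X(M)\Bigr\}.
\end{equation}
By nfcp it is consistent if and only if it is $k$-consistent, where $k$ depends
only on $\psi$ and $\eta$. Its consistency is therefore a first-order property
of $m$. Let $\Tgc$ consist of $\Tcol$ and the axioms saying, for all $\psi$ and
$\eta$, that whenever \eqref{eq:new} is consistent we have
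\begin{equation}\label{eq:exist}
\exists\bar z\,\Bigl(\psi(\bar z,m)\wedge\bigwedge_rC_{\eta(r)}(z_r)\Bigr).
\end{equation}

\begin{proposition}\label{prop:companion}
The models of $\Tgc$ are the existentially closed models of $\Tcol$. Hence
$\Tgc$ is the model companion of $\Tcol$.
\end{proposition}

\begin{proof}
Let $M$ be existentially closed and suppose that \eqref{eq:new} is realized by
$\bar b$ in an elementary extension $N$ of the $L_0$-reduct of $M$. Take a good
coloring of $X(N)$ giving each $b_r$ the color $\eta(r)$, and replace it on the
invariant set $X(M)$ by the coloring of $M$. No $b_r$ lies in $X(M)$, so we
obtain a model of $\Tcol$ that extends $M$ and satisfies \eqref{eq:exist}.
Hence $M$ satisfies \eqref{eq:exist}.

Conversely, let $M\models\Tgc$ and $M\subseteq N\models\Tcol$. A negated atom
$\neg C_i(t)$ says that $t\notin X$ or that $t$ has one of the other colors.
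Naming terms by new variables, we see that every existential formula over $M$
is equivalent, in models of $\Tcol$, to a finite disjunction of formulas
\eqref{eq:exist}. Suppose that $\bar b$ witnesses \eqref{eq:exist} in $N$. The
$b_r$ that belong to $X(M)$ may be moved into the parameters, so assume that
there are none. The inclusion $M\subseteq N$ is $L_0$-elementary by quantifier
elimination, and $\bar b$ realizes \eqref{eq:new}. By the axioms,
\eqref{eq:exist} holds in $M$.

Finally, $\Tcol$ is preserved under unions of chains, so each of its models
embeds in an existentially closed one.
\end{proof}

\subsection{Types and simplicity}

\begin{lemma}\label{lem:amalgam}
Let $(A_t)$ be a family of closed subsets of $N\models T_0$, with good
colorings of the sets $X(A_t)$ that agree on the sets $X(A_s\cap A_t)$. Then
some $W\models\Tgc$ is an $L_0$-elementary extension of $N$ and induces all
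these colorings. If one of the colored sets $A_t$ is a model of $\Tgc$, then
$A_t\preccurlyeq W$.
\end{lemma}

\begin{proof}
Expand $N$ to a model of $\Tcol$ by Lemma~\ref{lem:glue}, and let $W$ be an
existentially closed extension. The last assertion is model completeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(i) Let $f:A\to B$ be such a bijection, where $A\subseteq M_1$ and
$B\subseteq M_2$. Identify $A$ with $B$ through $f$, and embed the
$L_0$-reducts of $M_1$ and $M_2$ in a model of $T_0$ so that $M_1\perp_AM_2$.
Since $A$ is closed, $M_1\cap M_2=A$. By Lemma~\ref{lem:amalgam}, $M_1$ and
$M_2$ are elementary substructures of one model of $\Tgc$. So $f$ is
elementary.

(ii) Let $\U$ be a monster model of a completion. By the Kim--Pillay theorem
\cite[Theorem~4.2]{KP}, it is enough that $\perp$ satisfies invariance,
symmetry, transitivity, finite and local character, extension, and the
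independence theorem over models. The first five properties are inherited
from $T_0$.

For extension, take a tuple $d$ and small sets $C\subseteq B$. Put
$E=\acl_0(C)$ and $D=\acl_0(Cd)$. In an $L_0$-elementary extension of $\U$,
choose an $L_0$-elementary bijection $t:D\to D'$ over $E$ with $D'\perp_E\U$,
and use $t$ to color $X(D')$. As $D'\cap\U=E$, Lemma~\ref{lem:amalgam} gives
$W\succcurlyeq\U$ in which $t$ preserves colors. By (i), $t$ is elementary. Any
realization $d'\in\U$ of $\tp(t(d)/B)$ satisfies $d'\equiv_Cd$ and
$d'\perp_CB$.

For the independence theorem, let $M\preccurlyeq\U$ be small and suppose that
\[
A\perp_MB,\qquad d_0\perp_MA,\qquad d_1\perp_MB,\qquad d_0\equiv_Md_1.
\]
We may take $A$ and $B$ to be closed and to contain $M$. Put
$D_i=\acl_0(Md_i)$, and let $s:D_0\to D_1$ be an elementary bijection over $M$
with $s(d_0)=d_1$. In an $L_0$-elementary extension of $\U$, choose an
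$L_0$-elementary bijection $t:D_0\to D'$ over $M$ with $D'\perp_M\U$. Types
over $M$ are stationary in $T_0$, so $\mathrm{id}_A\cup t$ and
$\mathrm{id}_B\cup ts^{-1}$ are $L_0$-elementary. Extend them to
$L_0$-elementary bijections
\[
f_A:\acl_0(AD_0)\to A'=\acl_0(AD'),\qquad
f_B:\acl_0(BD_1)\to B'=\acl_0(BD'),
\]
and use these to color $X(A')$ and $X(B')$. We have $A'\perp_A\U$,
$B'\perp_B\U$ and $A'\perp_{D'}B'$, whence
\[
A'\cap\U=A,\qquad B'\cap\U=B,\qquad A'\cap B'=D'.
\]
The new colorings agree with that of $\U$ on $X(A)$ and $X(B)$. They agree with
each other on $X(D')$ because $s$ preserves colors. By Lemma~\ref{lem:amalgam}
and (i), there is $W\succcurlyeq\U$ in which $f_A$ and $f_B$ are elementary.
Since $t(d_0)=f_A(d_0)=f_B(d_1)$, any realization $d\in\U$ of $\tp(t(d_0)/AB)$
satisfies $d\equiv_Ad_0$, $d\equiv_Bd_1$ and $d\perp_MAB$.
\end{proof}

\subsection{Invariant types}

The next proposition is a general form of the orbit-space argument in the proof
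of \cite[Proposition~4.1]{Che}, where the induced action is free. We allow
cyclic stabilizers for use in Section~\ref{sec:sl2}. Note that
$L_0$-automorphisms commute with the action of $\Gamma$.

\begin{proposition}\label{prop:invariant}
Let $\U\models\Tgc$, let $N$ be an elementary extension of its $L_0$-reduct,
and let $K\le\Aut_{L_0}(N/\U)$. Suppose that $\Gamma$ acts on the orbit space
$X(N)/K$ with cyclic stabilizers. Then there is $W\succcurlyeq\U$, an
$L_0$-elementary extension of $N$, such that
\[
\tp^W(\sigma(c)/\U)=\tp^W(c/\U)
\qquad\text{for all $\sigma\in K$ and all tuples $c$ from $N$.}
\]
\end{proposition}

\begin{proof}
Since $K$ fixes $\U$ pointwise, we may regard $X(\U)$ as a $\Gamma$-invariant
subset of $X(N)/K$. Extend its coloring to a good coloring of $X(N)/K$ by
Lemma~\ref{lem:glue}. The projection $X(N)\to X(N)/K$ is $\Gamma$-equivariant,
so the pullback is a $K$-invariant good coloring of $X(N)$ extending that of
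$X(\U)$. Apply Lemma~\ref{lem:amalgam} to $\U$ and $N$. In the resulting model
$W$ the set $N$ is closed, and each $\sigma\in K$ is a color-preserving
$L_0$-elementary permutation of $N$. By Theorem~\ref{thm:generic}(i), $\sigma$
is elementary in $W$.
\end{proof}

\section{The free-group counterexamples}\label{sec:free}

We use the following results on the elementary theory of free groups.

\begin{fact}\label{fact:free}
Let $F$ be a nonabelian free group of finite rank.
\begin{enumerate}[label=(\roman*)]
\item The theory of $F$ is stable \cite{SelaVIII} and has nfcp \cite{Sklinos}.
\item If $F'$ is free of finite rank, then $F\preccurlyeq F*F'$
\cite{KM,SelaVI}.
\end{enumerate}
\end{fact}

Let $F^+=F*\langle c_1,\dots,c_m\rangle$, where the $c_l$ are new free
generators. For $h,k\in F^m$, let $\nu_{h,k}$ be the automorphism of $F^+$ that
fixes $F$ pointwise and satisfies
\[
\nu_{h,k}(c_l)=h_lc_lk_l^{-1}\qquad(l\in[m]).
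\]
We have $\nu_{h,k}\circ\nu_{h',k'}=\nu_{h'h,k'k}$. So these automorphisms form
a group, and those with $k=1$ form a subgroup. Write $u^F$ for the conjugacy
class of $u\in F$. Let $\Delta(h,k)$ be the multigraph whose vertices are the
conjugacy classes of $F$ and which has $m$ edges, the $l$-th joining $h_l^F$ to
$k_l^F$.

\begin{lemma}\label{lem:graph}
Suppose that $\nu_{h,k}(y)=uyv^{-1}$, where $y\in F^+$ and $u,v\in F$. Then
$u^F$ and $v^F$ lie in the same component of $\Delta(h,k)$.
\end{lemma}

\begin{proof}
The element $y$ has a unique normal form
\[
y=f_0e_1f_1\cdots e_qf_q,\qquad f_s\in F,\quad
e_s\in\{c_1^{\pm1},\dots,c_m^{\pm1}\},
\]
in which $f_s\ne1$ whenever $e_{s+1}=e_s^{-1}$. If $q=0$, then $y=uyv^{-1}$ and
$u^F=v^F$. So let $q\ge1$.

Put $(\lambda_s,\rho_s)=(h_l,k_l)$ if $e_s=c_l$, and
$(\lambda_s,\rho_s)=(k_l,h_l)$ if $e_s=c_l^{-1}$. In both cases
$\nu_{h,k}(e_s)=\lambda_se_s\rho_s^{-1}$, and an edge of $\Delta(h,k)$ joins
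$\lambda_s^F$ to $\rho_s^F$. Now
\[
\nu_{h,k}(y)=(f_0\lambda_1)\,e_1\,(\rho_1^{-1}f_1\lambda_2)\,e_2\cdots
e_q\,(\rho_q^{-1}f_q).
\]
This is again a normal form: if $e_{s+1}=e_s^{-1}$, then
$\lambda_{s+1}=\rho_s$, so the coefficient between these letters is conjugate
to $f_s\ne1$. Comparison with the normal form of $uyv^{-1}$ gives
\[
uf_0=f_0\lambda_1,\qquad
\rho_sf_s=f_s\lambda_{s+1}\quad(1\le s<q),\qquad
\rho_qf_q=f_qv.
\]
Thus $u^F=\lambda_1^F$, $\rho_s^F=\lambda_{s+1}^F$ for $1\le s<q$, and
$\rho_q^F=v^F$. The letters $e_1,\dots,e_q$ therefore describe a walk from
$u^F$ to $v^F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The two theories.}
Let $F$ be the free product of $2n$ copies of $\Gamma$, and let
$\phi_1,\dots,\phi_{2n}:\Gamma\to F$ be the inclusions of the factors. Applying
the retractions onto the factors, we see that
\begin{equation}\label{eq:classes}
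1^F,\ \phi_1(\gamma)^F,\ \dots,\ \phi_{2n}(\gamma)^F
\quad\text{are pairwise distinct for }\gamma\ne1.
\end{equation}
Let $T_0$ be the Morleyization of the theory of $F$ with constants for a basis,
and let $G$ denote its universe. By Fact~\ref{fact:free}(i), $T_0$ satisfies
the hypotheses of Section~\ref{sec:generic}. Define actions of $\Gamma$ as
follows:
\begin{align*}
\text{(a)}\quad&X=G^n,&
\gamma\cdot(x_i)_{i\le n}
&=\bigl(\phi_{2i-1}(\gamma)\,x_i\,\phi_{2i}(\gamma)^{-1}\bigr)_{i\le n};\\
\text{(b)}\quad&X=G^{n+1},&
\gamma\cdot(x_i)_{i\le n+1}&=\bigl(\phi_i(\gamma)\,x_i\bigr)_{i\le n+1}.
\end{align*}
By \eqref{eq:classes} both actions are free in $F$, and hence in every model of
$T_0$. Let $T_n$ and $T_n'$ be completions of the two resulting theories
$\Tgc$. They are simple by Theorem~\ref{thm:generic}.

A two-sided invariant measure on $G^n$ in case (a), or a left-invariant measure
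on $G^{n+1}$ in case (b), would be $\Gamma$-invariant. By
Lemma~\ref{lem:measure} there is none. It remains to construct the types.

\smallskip
\emph{Counting conjugacy classes.}
In case (a) put $m=2n-1$ and $K_0=\{\nu_{h,1}:h\in F^m\}$. In case (b) put
$m=n$ and $K_0=\{\nu_{h,k}:h,k\in F^m\}$. We claim that
\begin{equation}\label{eq:free}
\gamma\cdot y\ne\nu(y)\qquad
\text{for all }\gamma\in\Gamma\setminus\{1\},\ y\in X(F^+),\ \nu\in K_0.
\end{equation}
Suppose that $\gamma\cdot y=\nu_{h,k}(y)$ with $\gamma\ne1$, and apply
Lemma~\ref{lem:graph} to each coordinate of $y$.

In case (a), the distinct classes $\phi_{2i-1}(\gamma)^F$ and
$\phi_{2i}(\gamma)^F$ lie in one component of $\Delta(h,1)$, for each $i\le n$.
So none of the $2n$ nontrivial classes in \eqref{eq:classes} is isolated. But a
nontrivial class that is not isolated in $\Delta(h,1)$ is one of
$h_1^F,\dots,h_{2n-1}^F$. This is a contradiction.

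In case (b), the $n+2$ distinct classes
$1^F,\phi_1(\gamma)^F,\dots,\phi_{n+1}(\gamma)^F$ lie in one component of
$\Delta(h,k)$. This is impossible in a graph with $n$ edges. So \eqref{eq:free}
holds in both cases.

\smallskip
\emph{The invariant types.}
Let $\U$ be a monster model of $T_n$ or $T_n'$. Its $L_0$-reduct is
elementarily equivalent to $F$, so it embeds elementarily in some ultrapower
$F^I/\mathcal U$. By Fact~\ref{fact:free}(ii) and \L o\'s's theorem, we obtain
an $L_0$-elementary chain
\[
\U\preccurlyeq F^I/\mathcal U\preccurlyeq N:=(F^+)^I/\mathcal U.
\]
The group $K=K_0^I/\mathcal U$ acts coordinatewise on $N$, by
$L_0$-automorphisms fixing $F^I/\mathcal U$ pointwise. An equality
$\gamma\cdot y=\sigma(y)$ with $y\in X(N)$ and $\sigma\in K$ holds at some
index of $I$, and so forces $\gamma=1$ by \eqref{eq:free}. Thus $\Gamma$ acts
freely on $X(N)/K$.

Take $W$ as in Proposition~\ref{prop:invariant}. Regard $c=(c_1,\dots,c_m)$ as
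a tuple from $N$ through the diagonal embedding, and put $p=\tp^W(c/\U)$. Given
$h,k\in G(\U)^m$, with $k=1$ in case (a), choose representing sequences
$(h^\iota)_{\iota\in I}$ and $(k^\iota)_{\iota\in I}$, with all $k^\iota=1$ in
case (a). The sequence $(\nu_{h^\iota,k^\iota})_{\iota\in I}$ represents an
element of $K$ sending $c$ to $hck^{-1}$. Hence $hck^{-1}$ realizes $p$. So $p$
is a left-invariant type of $G^{2n-1}$ in case (a), and a two-sided invariant
type of $G^n$ in case (b).
\end{proof}

\section{A counterexample of finite rank}\label{sec:sl2}

Let $G=\SL_2$. Choose $24$ elements of $G(\mathbb C)$ forming a generic point
of $G^{24}$ over $\mathbb Q$. Let $\phi_1,\phi_2:\Gamma\to G(\mathbb C)$ send
the generators to the first and to the last twelve of them, respectively. Let
$T_0$ be $\mathrm{ACF}_0$ with constants for the entries of these matrices. It
has quantifier elimination and is strongly minimal, hence stable with nfcp.

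Part (ii) below says that $(\phi_1,\phi_2)(\Gamma)$ is strongly dense in the
sense of Breuillard, Green, Guralnick and Tao \cite{BGGT}. The special case we
need has a short proof.

\begin{lemma}\label{lem:dense}
The following hold in every model of $T_0$.
\begin{enumerate}[label=(\roman*)]
\item For $\gamma\ne1$, the traces of $\phi_1(\gamma)$ and $\phi_2(\gamma)$ are
algebraically independent over $\mathbb Q$.
\item If $\Lambda\le\Gamma$ is not cyclic, then $(\phi_1,\phi_2)(\Lambda)$ is
Zariski dense in $G\times G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The trace of the word $\gamma$ is a regular function, defined over
$\mathbb Q$, on the absolutely irreducible variety $G^{12}$. It equals $2$ at
the identity. At the generators of a Schottky subgroup of $\SL_2(\mathbb R)$,
all of whose nontrivial elements are hyperbolic, it has absolute value greater
than $2$. So it is nonconstant, and its values at two independent generic
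points are algebraically independent.

(ii) Let $H$ be the Zariski closure. By (i) each $\phi_i$ is injective, so
$\phi_i(\Lambda)$ is a nonabelian free group. Proper closed subgroups of $G$
are virtually solvable. Hence $H$ projects onto both factors, and its
intersection with each factor is normal in that factor. If $H\ne G\times G$,
then both intersections are finite and $\dim H=3$. By Goursat's lemma, the
image of $H$ in $\PSL_2\times\PSL_2$ is then the graph of an algebraic
automorphism of $\PSL_2$. All such automorphisms are inner, so
$\tr\phi_1(\gamma)=\pm\tr\phi_2(\gamma)$ for $\gamma\in\Lambda$. This
contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl2}]
Let $\Gamma$ act on $X=G$ by
$\gamma\cdot x=\phi_1(\gamma)x\phi_2(\gamma)^{-1}$. If $\gamma$ has a fixed
point, then $\phi_1(\gamma)$ and $\phi_2(\gamma)$ are conjugate, so $\gamma=1$
by Lemma~\ref{lem:dense}(i). Thus Section~\ref{sec:generic} applies. Let $\U$
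be a monster model of a completion of $\Tgc$. By
Theorem~\ref{thm:generic}(ii), this completion is supersimple of SU-rank $1$.
By Lemma~\ref{lem:measure}, $G$ has no two-sided invariant measure.

Let $c$ be a generic point of the variety $G$ over $\U$, and let $N$ be the
algebraic closure of the field $\U(c)$. Put
\[
K=\{\sigma\in\Aut(N/\U):\sigma(c)\in G(\U)c\}.
\]
This is a group. For each $h\in G(\U)$ the point $hc$ is also generic over $\U$
and generates $\U(c)$, so some $\sigma\in K$ sends $c$ to $hc$. By
Proposition~\ref{prop:invariant}, we obtain a left-invariant global type once
we know that $\Gamma$ has cyclic stabilizers in $G(N)/K$.

Suppose that the stabilizer $\Lambda$ of the $K$-orbit of some $y\in G(N)$ is
not cyclic. Let $Z\subseteq G\times G$ be the locus of $(c,y)$ over $\U$. The
group $G(\U)^3$ acts on $G\times G$ by
\[
(h,u,v)\cdot(x,x')=(hx,\,ux'v^{-1}).
\]
Let $S$ be the stabilizer of $Z$, a closed subgroup. Equivalently,
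$(h,u,v)\in S$ if and only if $(hc,uyv^{-1})$ and $(c,y)$ have the same
$L_0$-type over $\U$.

For each $\gamma\in\Lambda$ there are $\sigma\in K$ and $h\in G(\U)$ with
$\sigma(c,y)=(hc,\gamma\cdot y)$, so $(h,\phi_1(\gamma),\phi_2(\gamma))\in S$.
The image of a closed subgroup under a homomorphism of algebraic groups is
closed. By Lemma~\ref{lem:dense}(ii), the projection of $S$ to the last two
factors is therefore onto $G\times G$. It follows that $\dim S\ge6$ and that
\[
R=\{(u,v):(1,u,v)\in S\}
\]
is a closed normal subgroup of $G\times G$, of dimension at least $6-3=3$.
Hence $R$ contains $G\times\{1\}$ or $\{1\}\times G$, and the set
$\{uyv^{-1}:(u,v)\in R\}$ is infinite. All its elements have the same
$L_0$-type as $y$ over $\U(c)$. This is impossible, because $y$ is algebraic
over $\U(c)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In both theories $G$ has a left-invariant global type $p$, which is a
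$\{0,1\}$-valued left-invariant measure. By \eqref{eq:chain}, $G\times G$ is
not definably amenable.

Suppose that $\mu$ is a left-invariant global measure on $G$ which is
$\Aut(\U/M)$-invariant for a small model $M$. Let $e\in G(\U)$ be such that
$e^{-1}$ realizes $p|_M$. Then $eg\equiv_Me$ for all $g\in G(M)$. For
$M$-definable $D\subseteq G$, put $\mu'(D)=\mu(De^{-1})$. This is a Keisler
measure over $M$, and it is left-invariant because $\mu$ is. For $g\in G(M)$ we
also have
\[
\mu'(Dg^{-1})=\mu\bigl(D(eg)^{-1}\bigr)=\mu(De^{-1})=\mu'(D),
\]
since an automorphism over $M$ takes $e$ to $eg$. So $\mu'$ is two-sided
invariant, a contradiction.
\end{proof}

\section{Final remarks and future directions}

\begin{remark}\label{rem:definable}
Suppose that $G$ has a left-invariant global measure $\mu$ which is definable
over a small model $M$. This means that for every formula $\varphi(x,y)$ over
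$M$, the number $\mu(\varphi(x,b))$ is a continuous function
$f_\varphi$ of $\tp(b/M)$. Let $H$ be another $M$-definable group, with a
left-invariant measure $\nu$ over $M$, viewed as a regular Borel measure on
$S_H(M)$. Then
\[
\varphi(x,y)\longmapsto\int_{S_H(M)}f_\varphi\,d\nu
\]
is a left-invariant measure on $G\times H$ over $M$. Indeed, translating
$\varphi$ by $G(M)$ does not change $f_\varphi$, and translating it by $H(M)$
translates $f_\varphi$. This is the argument available in NIP theories. By
Corollary~\ref{cor:main}, its hypothesis can fail in SU-rank $1$ for a
definably amenable group.
\end{remark}

Automorphism invariance of $\mu$ lies between definability and the situation in
our examples. By the proof of Corollary~\ref{cor:main}, it yields a two-sided
invariant measure when $G$ also has a left-invariant global type. We do not
know what happens in general.

\begin{problem}
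Suppose that $G$ has a left-invariant global Keisler measure which is
$\Aut(\U/M)$-invariant for some small model $M$. Must $G$ have a two-sided
invariant measure? Must $G\times G$ be definably amenable?
\end{problem}

In $T_n'$ the powers of $G$ stop being definably amenable after the $n$-th. It
is natural to ask whether some power must fail whenever the last conclusion of
Corollary~\ref{cor:main} holds.

\begin{problem}
Suppose that $G^n$ is definably amenable for all $n$. Does $G$ have a
left-invariant global Keisler measure which is automorphism-invariant over some
small model?
\end{problem}

\end{document}
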